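\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\jj}{\mathfrak j}
\newcommand{\R}{\mathbb R}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Uniformly Degenerate Elliptic Equations]
{Uniformly Degenerate Elliptic Equations\\ without Loss of Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fully nonlinear uniformly degenerate elliptic equations whose solutions are as smooth as their boundary values. This answers a question of F.-H. Lin for scalar equations of second order. The characteristic exponent must be a constant odd integer, and a contact transformation must make the equation even in the normal variable up to that order. For every other equation, regularity stops exactly at the characteristic exponent, which may vary with the point and with the solution. We apply the result to Weingarten hypersurfaces in hyperbolic space and to fully nonlinear Loewner-Nirenberg problems.
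\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Many complete geometric structures are governed by elliptic equations that degenerate uniformly along the boundary. Examples are hypersurfaces of constant mean curvature in hyperbolic space \cite{Lin,To,HJ}, more general Weingarten hypersurfaces \cite{GS,JX}, the metrics of the Loewner-Nirenberg problem \cite{ACF,Maz,GLN,LNX}, and hyperbolic affine spheres \cite{JW,JWZ}. Their boundary regularity follows no obvious pattern. A minimal graph in $\mathbb H^{n+1}$ with smooth asymptotic boundary is smooth up to infinity if $n$ is even, but in general not if $n$ is odd. With nonzero constant mean curvature, it is smooth for $n=2$, but in general not for $n=4$ \cite{To}. The Loewner-Nirenberg problem produces logarithms in every dimension $n\ge3$ \cite{GoW}.

Lin \cite{Lin} asked which degenerate elliptic equations, linear or not, have solutions as smooth as their boundary data, and exactly how much regularity the others lose. Motivated by these questions, Han and Xie \cite{HX1,HX2} studied linear equations with varying characteristic exponents. They proved regularity below the positive exponent, and identified the singular factors beyond it when the exponent is constant or avoids the integers. Results of the same kind for certain nonlinear equations with a constant integer exponent appear in \cite{HJ,LNX}. These works reduce smoothness to the vanishing of one coefficient in an expansion. To our knowledge, whether this coefficient vanishes for all data has been decided for nonlinear equations only in examples, by computation or by a visible reflection symmetry as in \cite{GW}.

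We answer both questions for scalar fully nonlinear equations of second order with uniform degeneracy. A reflection symmetry turns out to be the only mechanism that prevents a loss of derivatives. The symmetry may be hidden, because it may mix the variables with the solution and its gradient.

Write $x=(y,t)\in\R^{n-1}\times\R$, with $n\ge2$ and $x_n=t$, and let $D'$ be the gradient in $y$. Lin's equation and its geometric relatives have the form
\begin{equation}\label{eq-Lin}
\mathcal G(x,u,Du,tD^2u)=0\quad\text{for }t>0.
\end{equation}
On $t=0$ this is a relation of first order, which we solve as $u_t=H(y,u,D'u)$. After division by $t$, \eqref{eq-Lin} is a special case of
\begin{equation}\label{eq-main}
\F[u]:=F(x,u,D'u,q[u],D^2u)=0,\qquad q[u]=\frac{u_t-H(y,u,D'u)}{t}.
\end{equation}
We study \eqref{eq-main} for arbitrary smooth real functions $F(x,z,p,q,r)$ and $H(y,z,p)$, defined on open sets, with $(F_{r_{ij}})$ positive definite.

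A function $u$ of class $C^2$ up to $t=0$ is \emph{compatible} if $u_t=H(y,u,D'u)$ on $t=0$. Its \emph{jet} $J[u]=(x,u,D'u,q[u],D^2u)$ is then continuous up to $t=0$. A \emph{solution} is a compatible function satisfying \eqref{eq-main} in a half ball, and $\varphi=u(\cdot,0)$ denotes its boundary value. A \emph{boundary jet} is a zero of $F$ of the form $J[u](y,0)$ with $u$ compatible.

The linearization of \eqref{eq-main}, multiplied by $t^2$, is a uniformly degenerate operator with characteristic exponents $0$ and
\begin{equation}\label{eq-m}
m=1-F_q/F_{r_{nn}}.
\end{equation}
Thus $m$ is a function of the boundary jet. We assume $m>2$, so that $t^m$ has H\"older continuous second derivatives. For \eqref{eq-Lin} we also treat all $m>1$, in a larger class of solutions. Systems, and the anisotropic degeneracy of the complex Monge-Amp\`ere equation, are not considered. For a noninteger $s$, we write $C^s$ for $C^{[s],s-[s]}$ up to the boundary.

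The closest precedents of our classification are linear. Duistermaat and Gr\"unbaum \cite{DG} showed that a Schr\"odinger operator on the line has trivial monodromy at a pole, for all energies, exactly when the leading coefficient has a special value and certain odd Laurent coefficients vanish. Chalykh, Feigin and Veselov \cite{CFV} extended this to poles along hyperplanes. Guillarmou \cite{Gu} characterized even asymptotically hyperbolic metrics by the meromorphic continuation of the resolvent. The idea of detecting odd terms in the symbol of a boundary operator comes from \cite{JSB,Gu}. Our barriers are modeled on those of \cite{HJ,HX1}.

Section \ref{sec-results} states the general results and Section \ref{sec-geom} the geometric ones. Sections \ref{sec-formal} and \ref{sec-class} contain the formal theory and the classification. Section \ref{sec-reg} proves regularity, Section \ref{sec-loss} constructs irregular solutions, and Section \ref{sec-geomproof} proves the geometric results. Linear estimates are collected in the appendix.

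\section{Reflective Equations}\label{sec-results}

The simplest equation already shows the role of parity.

\begin{example}
Consider $t\Delta u+(1-m)u_t=0$ with $m$ constant. If $m$ is not an integer, then $t^m$ is an irregular solution with zero boundary value. If $m$ is an integer, a series $\sum U_k(y)t^k$ solves the equation exactly when $U_1=0$ and $k(m-k)U_k=\Delta_yU_{k-2}$. For even $m$, the relation with $k=m$ forces $\Delta_y^{m/2}\varphi=0$. For odd $m$ it holds automatically, because the equation is invariant under $t\mapsto-t$.
\end{example}

To describe evenness in general, set $w=tD'q[u]$ and $e=t\partial_tq[u]$. These are smooth functions of the jet. With Greek indices running from $1$ to $n-1$,
\begin{align*}
w_\alpha&=r_{\alpha n}-H_{y_\alpha}-H_zp_\alpha-H_{p_\beta}r_{\alpha\beta},\\
e&=r_{nn}-q-H_z(H+tq)-H_{p_\beta}r_{\beta n}.
\end{align*}
Put $R=(r_{\alpha\beta})$ and $\zeta=(y,z,p,R)$. Then $(\zeta,q,t,w,e)$ are coordinates on the space of jets, and the boundary jets are the zeros of $F$ with $t=w=e=0$. At a boundary jet, in these coordinates,
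\begin{equation}\label{eq-m2}
\partial_eF=F_{r_{nn}},\qquad \partial_qF=(2-m)F_{r_{nn}}<0.
\end{equation}
Hence the equation can be written locally as
\begin{equation}\label{eq-G}
q=G(\zeta;t,w,e),\qquad G_e(\zeta;0)=\frac1{m-2}.
\end{equation}
In particular, boundary jets are parametrized locally by $\zeta$, the $2$-jet of $\varphi$. Give $t,w,e$ the weights $1,1,2$, and let $G_j$ be the part of weight $j$ in the Taylor series of $G$ at $t=w=e=0$.

\begin{definition}
The equation is \emph{even} near a boundary jet if $H=0$, $m$ is a constant odd integer, and $G_1=G_3=\cdots=G_{m-2}=0$.
\end{definition}

For $H=0$, equation \eqref{eq-G} reads
\[
\frac{u_t}t=G\Big(y,u,D'u,D'^2u;\ t,\ D'u_t,\ u_{tt}-\frac{u_t}t\Big),
\]
and the condition on $G$ says that it is invariant under $t\mapsto-t$, up to terms of weight $m$ or more.

On the space of $(y,t,z,p,q)$, consider the form
\[
\omega_H=dz-p\cdot dy-(H+tq)\,dt,
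\]
which is a contact form for $t\neq0$. A local diffeomorphism $\Psi=(\tilde y,\tilde t,\tilde z,\tilde p,\tilde q)$ is \emph{admissible} if it fixes each point of $\{t=0\}$, $\tilde t=t+O(t^2)$, and $\Psi^*\omega_{\tilde H}=\lambda\omega_H$ for some functions $\tilde H$ and $\lambda$. By Lemma \ref{lem-contact} below, $\Psi$ carries \eqref{eq-main} to an equation of the same type with the same exponent, and it does not change boundary values.

\begin{definition}
The equation is \emph{reflective} at a boundary jet if an admissible transformation makes it even near that jet.
\end{definition}

\begin{theorem}\label{thm-main}
Let $\jj$ be a boundary jet of \eqref{eq-main}. The following are equivalent, where each of {\rm(i)--(iii)} is required for all boundary points $x_0$ and all solutions $u$ with $J[u](x_0)$ in some neighborhood of $\jj$.

{\rm(i)} For every noninteger $s>2$, if $\varphi\in C^s$, then $u\in C^s$ near $x_0$.

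{\rm(ii)} If $\varphi\in C^\infty$, then $u\in C^\infty$ near $x_0$.

{\rm(iii)} For one fixed noninteger $s>m(\jj)$, if $\varphi$ is a polynomial, then $u\in C^s$ near $x_0$.

{\rm(iv)} The equation is reflective at $\jj$.
\end{theorem}

The next result gives the exact loss for all other equations.

\begin{theorem}\label{thm-loss}
Let $\jj$ be a boundary jet of \eqref{eq-main}.

{\rm(a)} Let $u$ be a solution with $J[u](x_0)=\jj$. If $\varphi\in C^s$ for a noninteger $s\in(2,m(\jj))$, then $u\in C^s$ near $x_0$.

{\rm(b)} Suppose the equation is not reflective at $\jj$. Then there are solutions $u$ with polynomial boundary values, and with $\jj'=J[u](x_0)$ arbitrarily close to $\jj$, that are not $C^s$ near $x_0$ for any $s>m(\jj')$. If $m(\jj)$ is not an integer, we can take $\jj'=\jj$.
\end{theorem}

Theorem \ref{thm-main} lists all equations without loss: choose an elliptic even equation \eqref{eq-G} and apply an admissible transformation. The proof is constructive. It finds the transformation, or shows that there is none, in at most $(m+1)/2$ steps. For linear equations the transformation is a change of variables combined with an affine change of the unknown.

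Lin's equation for minimal graphs has $m=n+1$, and the equation $\det D^2u=(u_t/t)^{n+2}$ for affine spheres has $m=n+3$. Both are invariant under $t\mapsto-t$, so they are reflective exactly for even $n$, in agreement with \cite{Lin,To,JWZ}.

For \eqref{eq-Lin}, the assumptions $m>2$ and $u\in C^2$ can be relaxed. Write $\mathcal G=\mathcal G(x,z,p,\tau,r)$. A \emph{$C^1$-solution} is a function of class $C^2$ for $t>0$ that solves \eqref{eq-Lin} there, such that $u$, $Du$ and $tD^2u$ extend continuously to $t=0$, the last one by zero.

\begin{proposition}\label{prop-small}
Let $\jj=(x_0,z,p,\tau,0)$ be a zero of $\mathcal G$ over a boundary point $x_0$, at which $(\mathcal G_{r_{ij}})>0$ and $m=1-\mathcal G_\tau/\mathcal G_{r_{nn}}>1$. Then Theorem \ref{thm-loss}{\rm(a)} holds for $C^1$-solutions and all nonintegers $s\in(1,m(\jj))$. If $m\le2$ at all such zeros near $\jj$, then the conclusion of Theorem \ref{thm-loss}{\rm(b)} holds for $C^1$-solutions.
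\end{proposition}

Thus exponents in $(1,2]$ always cause a loss. For $m>2$, a $C^1$-solution with $C^{2,\alpha}$ boundary value is a solution in the earlier sense.

\section{Weingarten Hypersurfaces and Conformal Metrics}\label{sec-geom}

Let $\mathcal W$ be a smooth symmetric function near $(\delta,\dots,\delta)\in\R^n$ that vanishes at this point and has positive partial derivatives. Its zero set has the form
\[
\eta_1+\dots+\eta_n=n\delta+g(\mathring\eta),
\]
where $\mathring\eta$ is the projection of $\eta$ to $\Pi=\{\sum\eta_i=0\}$, and $g$ is a symmetric function on $\Pi$ with $g=O(|\eta|^2)$. Given a hypersurface $\Gamma\subset\R^n$, consider two problems near $\Gamma$.

(W) Find a hypersurface in the upper half space model of $\mathbb H^{n+1}$, with asymptotic boundary $\Gamma$, whose principal curvatures $\kappa_i=\tanh\eta_i$ satisfy $\mathcal W(\eta)=0$.

(LN) Find $v$, positive on one side of $\Gamma$ and zero on $\Gamma$, such that the eigenvalues $\mu_i=e^{2\eta_i}$ of $|Dv|^2I-2vD^2v$ satisfy $\mathcal W(\eta)=0$.

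For $n\geq3$, the numbers $-\mu_i/2$ are the eigenvalues of the Schouten tensor of the metric $v^{-2}|dX|^2$. We use coordinates $X=(y,z)$ in $\R^n$ and write the hypersurface, or the graph $t=v(X)$, as $z=u(y,t)$. Both problems then have the form \eqref{eq-Lin}.

\begin{theorem}\label{thm-geom}
Both problems have $m=n+1$. They are reflective at every boundary jet if $n$ is even and, for some constant $c$,
\begin{equation}\label{eq-geomcond}
g(\eta)+g(-\eta)=c\,\eta_1\cdots\eta_n+O(|\eta|^{n+2})\quad\text{on }\Pi.
\end{equation}
Otherwise they are reflective at no boundary jet, and there is a smooth $\Gamma$ for which no solution is $C^{n+1}$ up to $\Gamma$.
\end{theorem}

For $n=2$, condition \eqref{eq-geomcond} always holds. The first part of the next corollary extends Tonegawa's results \cite{To} to all dimensions.

\begin{corollary}\label{cor-W}
Hypersurfaces of constant mean curvature $\sigma\in(-1,1)$ lose no derivatives if and only if $n=2$, or $n$ is even and $\sigma=0$. If $0<\sigma<1$ and $f$ is smooth, symmetric and concave, with $f_i>0$ and $f(\sigma,\dots,\sigma)=\sigma$, then the equation $f(\kappa)=\sigma$ loses no derivatives if and only if $n=2$.
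\end{corollary}

Next let $n\ge3$ and $0\le l<k\le n$. In a smooth bounded domain $\Omega\subset\R^n$, consider
\begin{equation}\label{eq-sigmak}
\frac{\sigma_k(\mu)}{\sigma_l(\mu)}=\binom nk\Big/\binom nl\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,
\end{equation}
where $\sigma_j$ are the elementary symmetric functions and $\sigma_1(\mu),\dots,\sigma_k(\mu)>0$. There is a unique positive viscosity solution \cite{GLN}. Li, Nguyen and Xiong \cite[Theorems 1.3 and 1.6]{LNX} proved that $\operatorname{dist}(\cdot,\partial\Omega)/v$ is $C^{n-1,\alpha}$ in a closed collar of $\partial\Omega$ and equals $1$ on $\partial\Omega$. They also found a local invariant of $\partial\Omega$ that obstructs smoothness. We determine when this invariant is trivial.

\begin{corollary}\label{cor-LN}
The solution of \eqref{eq-sigmak} is smooth in a closed collar of $\partial\Omega$, for every smooth bounded $\Omega$, if and only if $n$ is even and $k+l=n$. In particular, the $\sigma_k$-Loewner-Nirenberg problem, where $l=0$, is free of logarithms exactly when $k=n$ is even.
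\end{corollary}

Here the reflection is not visible in the equation. With $\xi=Dv$, it is the contact involution
\[
(X,v,\xi)\mapsto\big(X-2v|\xi|^{-2}\xi,\ -v|\xi|^{-2},\ |\xi|^{-2}\xi\big).
\]

\section{Formal Solutions and Contact Transformations}\label{sec-formal}

From now on we work near a fixed boundary jet $\jj$, and all jets are understood to be close to $\jj$. For smooth functions, $O(t^k)$ means $t^k$ times a smooth function.

Let $\varphi$ be smooth. Put $U_0=\varphi$ and $U_1=H(y,\varphi,D'\varphi)$. By \eqref{eq-G}, there is a unique $U_2$ with $\F[U_0+U_1t+U_2t^2]=O(t)$. If $P$ is smooth and compatible with $\F[P]=O(t)$, then for $k\ge3$,
\begin{equation}\label{eq-rec}
\F[P+\psi(y)t^k]=\F[P]+F_{r_{nn}}k(k-m)\psi\,t^{k-2}+O(t^{k-1}).
\end{equation}
Hence there are unique $U_k$, depending smoothly on finitely many derivatives of $\varphi$, such that
\begin{equation}\label{eq-PN}
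P_N[\varphi]=\sum_{k=0}^NU_kt^k\quad\text{satisfies}\quad\F[P_N]=O(t^{N-1}),
\end{equation}
as long as $2\le N<m$. If $m$ is a constant integer, we define the \emph{obstruction} $\mathcal O$ by
\[
\F[P_{m-1}]=\mathcal O[\varphi]\,t^{m-2}+O(t^{m-1}).
\]
The equation is \emph{unobstructed} at $\jj$ if, near $\jj$, the exponent is a constant integer and $\mathcal O[\varphi]=0$ for all $\varphi$. By \eqref{eq-rec}, the last condition says that each $\varphi$ is the boundary value of a smooth compatible $P$ with $\F[P]=O(t^{m-1})$. In this case we may prescribe $U_m=\psi$ and continue the recursion. This gives functions $P_N[\varphi,\psi]$ satisfying \eqref{eq-PN} for every $N\ge m$.

\begin{lemma}\label{lem-contact}
An admissible $\Psi$ induces a local diffeomorphism $\Psi_2$ of jets and a bijection $P\mapsto\tilde P$ of germs of smooth compatible functions, such that $\tilde P=P$ on $t=0$ and $J[\tilde P](\tilde x)=\Psi_2(J[P](x))$. The equation defined by $\tilde F=F\circ\Psi_2^{-1}$ and $\tilde H$ is elliptic and has the same exponent. It is unobstructed if and only if the original equation is.
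\end{lemma}

\begin{proof}
The functions $\tilde x$, $\tilde p$ and $\tilde\tau=\tilde H+\tilde t\tilde q$ have the form $g_0(y,z,p)+tg_1(y,t,z,p,q)$. Their total derivatives in $x$ involve $Dq$ only through $tDq=(w,e)$, so they are smooth functions of the jet. On $\{t=w=0\}$ we have $D'\tilde p=R$ and
\[
M:=D\tilde x=\begin{pmatrix}I&*\\0&1\end{pmatrix}.
\]
So $\tilde r=D(\tilde p,\tilde\tau)M^{-1}$ defines a smooth map $\Psi_2$, whose inverse is induced by $\Psi^{-1}$. The lift $\{(x,P,D'P,q[P])\}$ of $P$ is mapped to a graph over $\tilde x$ on which $\omega_{\tilde H}$ vanishes. Such a graph is the lift of a compatible function $\tilde P$.

At $t=0$ we have $(\tilde w,\tilde e)M=\tilde tD\tilde q=(w,e)$. Therefore $\Psi_2$ is the identity on $\{t=w=0\}$ in the coordinates $(\zeta,q,e)$, and $m$ is unchanged by \eqref{eq-m2}.

For $t\ne0$, the differential of $\Psi$ multiplies the symplectic form on the contact hyperplane by $\lambda$, and it maps the graph of $r$ to the graph of $\tilde r$. Varying $r$ alone therefore gives $d\tilde r=\lambda M^{-T}(dr)M^{-1}$. By continuity this holds at $t=0$, where $\lambda=1$. Hence ellipticity is preserved. The last assertion follows from $\tilde\F[\tilde P](\tilde x)=\F[P](x)$.
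\end{proof}

\begin{lemma}\label{lem-H}
There is an admissible transformation with $\tilde H=0$.
\end{lemma}

\begin{proof}
Put $\omega'=dz-p\cdot dy-H\,dt$ and
\[
Y=\partial_t-H_p\cdot\partial_y+(H-p\cdot H_p)\partial_z+(H_y+H_zp)\cdot\partial_p.
\]
Then $\omega'(Y)=0$, and the Lie derivative of $\omega'$ along $Y$ is $H_z\omega'$. Let $(\tilde y,\tilde z,\tilde p)$ be the first integrals of $Y$ that equal $(y,z,p)$ on $t=0$. It follows that $\omega'=\lambda^{-1}(d\tilde z-\tilde p\cdot d\tilde y)$, with $\lambda=1$ on $t=0$. Take $\tilde t=t$ and $\tilde q=\lambda q$.
\end{proof}

\section{Unobstructed Equations}\label{sec-class}

This section proves the algebraic part of Theorem \ref{thm-main}.

\begin{theorem}\label{thm-class}
The equation is unobstructed at $\jj$ if and only if it is reflective at $\jj$.
\end{theorem}

By Lemmas \ref{lem-contact} and \ref{lem-H}, we assume throughout that $H=0$, $F=G-q$, and $m$ is a constant integer. Then $U_1=0$ and $2U_2=G_0(\zeta)$, and the matrix $A=\partial_RG_0$ is positive definite. For $3\le j\le m$, let $T_j$ be the coefficient of $t^{j-2}$ in $\F[P_{j-1}]$. By \eqref{eq-rec},
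\[
T_j=\frac{j(m-j)}{m-2}\,U_j\quad\text{for }j<m,\qquad T_m=\mathcal O.
\]

Along a function $U_0+U_2t^2+U_4t^4+\cdots$ that is even in $t$, the quantities $\zeta$, $q$ and $e=8U_4t^2+\cdots$ are even, while $w=2tD'U_2+\cdots$ is odd. Hence a polynomial in $(t,w,e)$ of weight $j$, with coefficients depending on $\zeta$, becomes $t^j$ times an even function. Its leading coefficient is its value at
\[
Z=(\zeta;1,2D'U_2,8U_4).
\]
The last entry is irrelevant if $j\le1$.

\begin{lemma}\label{lem-parity}
Let $k$ be odd with $3\le k\le m$, and suppose $G_j=0$ for all odd $j<k-2$. Then $U_j=0$ for all odd $j<k$, and $T_k=G_{k-2}(Z)$. Moreover, $\zeta$ and $D'U_2$, and also $U_4$ if $k\ge5$, can be prescribed independently at a point.

Consequently, for any odd $k$ with $3\le k\le m$, the terms $G_1,G_3,\dots,G_{k-2}$ vanish if and only if $T_3,T_5,\dots,T_k$ vanish for all $\varphi$.
\end{lemma}

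\begin{proof}
The first assertion follows by induction on $k$ from the preceding remark, applied to $P_{k-1}$. Next, $2D'U_2$ equals $A_{\alpha\beta}D'\varphi_{\alpha\beta}$ plus a function of $\zeta$, so it can be prescribed by choosing $D'^3\varphi$. If $k\ge5$, then $U_3=0$, and $2T_4$ equals $A_{\alpha\beta}A_{\gamma\delta}\varphi_{\alpha\beta\gamma\delta}$ plus terms of lower order. So $U_4$ can be prescribed by choosing $D'^4\varphi$. The last assertion follows by induction on $k$.
\end{proof}

We will test the linearized obstruction against an ordinary differential equation. Put $\vt=t\partial_t$, and let $[t^j]f$ denote the coefficient of $t^j$ in $f$.

\begin{lemma}\label{lem-ODE}
Let $m\ge2$ be an integer and $\ell=\vt(\vt-m)+\alpha t\vt+\beta t^2$, where $\alpha,\beta$ are real and $\alpha^2<4\beta$. Suppose that a polynomial $v$ of degree less than $m$ satisfies $v(0)=1$ and $\ell v=O(t^{m+1})$. Then $m$ is odd, $\alpha=0$, and
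\[
v=\sum_{2i<m}c_i\beta^it^{2i},
\]
with positive constants $c_i$ depending only on $m$. Moreover, $[t^m](v\,\ell f)=0$ for every polynomial $f$.
\end{lemma}

\begin{proof}
Let $\lambda,\bar\lambda$ be the nonreal roots of $\lambda^2+\alpha\lambda+\beta$, and write $v=e^{\lambda t}\sum h_jt^j$. Then $h_0=1$ and
\[
(j+1)(j+1-m)h_{j+1}=\big((m-1-j)\lambda+j\bar\lambda\big)h_j\quad\text{for }0\le j\le m-1.
\]
The left side vanishes for $j=m-1$. Hence $(m-1-j)\lambda+j\bar\lambda=0$ for some $j$. The imaginary part gives $m=2j+1$, and the real part gives $\alpha=0$. The coefficients of $v$ now satisfy $v_1=0$ and $j(m-j)v_j=\beta v_{j-2}$, which yields the formula for $v$. Finally,
\[
t^{-m-1}(v\,\ell f-f\,\ell v)=\big(t^{1-m}(vf'-fv')\big)',
\]
and the right side has no term in $t^{-1}$.
\end{proof}

The next proposition is the main step. It shows that the first odd term of an unobstructed equation has a very special form.

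\begin{proposition}\label{prop-key}
Suppose the equation is unobstructed. Then $m$ is odd. If $k$ is odd, $3\le k<m$, and $G_j=0$ for all odd $j<k-2$, then
\[
G_{k-2}=t^{k-2}\Phi(y,z,p,G_0(\zeta))
\]
near $\jj$, for a smooth function $\Phi$.
\end{proposition}

\begin{proof}
Fix $\varphi$ and put $P=P_{m-1}[\varphi]$. The linearization of $t^2\F$ at $P$ is
\[
\mathcal L=G_e\,\vt(\vt-2)-\vt+tG_w\cdot D'\vt+t^2\big(G_R:D'^2+G_p\cdot D'+G_z\big).
\]
The linearization of $\varphi\mapsto P$ is $V=\sum_{j<m}t^jV_j$, where the $V_j$ are differential operators in $y$ and $V_0=1$. Since $\F[P]=O(t^{m-1})$ for all boundary values,
\begin{equation}\label{eq-LV}
\mathcal LV=O(t^{m+1})\quad\text{on functions of }y.
\end{equation}

We expand all coefficients in powers of $t$. An operator $\sum t^j\mathcal B_j(y,\vt,D')$ has \emph{grade} at least $\nu$ if each $\mathcal B_j$ has order at most $j-\nu$ in $D'$. Its \emph{$\nu$-symbol} is obtained by keeping the terms of order exactly $j-\nu$ and replacing $D'$ by $\xi\in\R^{n-1}$. Under composition, grades add and symbols compose as operators in $t$.

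\emph{Step 1. The symbol of grade zero.}
The operator $(m-2)\mathcal L$ has grade at least $0$. Its $0$-symbol is the operator $\ell$ of Lemma \ref{lem-ODE} with
\[
\alpha=(m-2)G_w(\zeta;0)\cdot\xi,\qquad\beta=(m-2)\,\xi\cdot A\xi.
\]
Ellipticity gives $\alpha^2<4\beta$ for $\xi\ne0$. Since $j(j-m)\ne0$ for $0<j<m$, equation \eqref{eq-LV} determines the $V_j$ recursively and shows that $V$ has grade at least $0$. Its $0$-symbol $v$ satisfies $\ell v=O(t^{m+1})$. By Lemma \ref{lem-ODE}, $m$ is odd, $\partial_wG_1=0$, and $v$ is even with positive coefficients.

\emph{Step 2. The odd part.}
Split $\mathcal L=\mathcal L^++\mathcal L^-$ and $V=V^++V^-$ into even and odd powers of $t$. Suppose that $\mathcal L^-$ has grade at least $\nu\ge1$, with $\nu$-symbol $\mathcal E$. We claim that
\begin{equation}\label{eq-res}
[t^m](v\,\mathcal Ev)=0.
\end{equation}
Indeed, $\mathcal L^+V^-+\mathcal L^-V^+=O(t^{m+1})$, so $V^-$ has grade at least $\nu$ by the same recursion. Its $\nu$-symbol $f$ satisfies $\ell f+(m-2)\mathcal Ev=O(t^{m+1})$, and Lemma \ref{lem-ODE} gives \eqref{eq-res}.

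Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the values at $Z$ of $\partial_eG_{k-2}$, $\partial_wG_{k-2}$, $\partial_RG_{k-2}$. We next claim that, for some function $\gamma(y)$,
\begin{equation}\label{eq-Lminus}
\mathcal L^-=\epsilon_1t^{k-4}\vt(\vt-2)+t^{k-2}\epsilon_2\cdot D'\vt
+\big\{\gamma t^{k-2}\vt(\vt-2)+t^k\epsilon_3:D'^2\big\}
\end{equation}
modulo operators of grade at least $k-1$. The three displayed terms have grades $k-4$, $k-3$ and $k-2$.

Suppose first that the coefficients of $\mathcal L$ are evaluated along the even part of $P$. Then only $G_{k-2},G_k,\dots$ contribute to $\mathcal L^-$, and \eqref{eq-Lminus} follows from the remark before Lemma \ref{lem-parity}. The odd part of $P$ is $O(t^k)$. Adding it changes $e$ by $O(t^{k-2})$ and the other arguments of $G$ by $O(t^{k-1})$. So each first derivative of $G$ changes by $O(t^{k-2})$. Since $m$ is constant, $G_{Re}(\zeta;0)=0$, and $G_R$ changes only by $O(t^{k-1})$. The resulting change in $\mathcal L$ is
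\[
O(t^{k-2})\vt(\vt-2)+O(t^{k-1})D'\vt+O(t^{k+1})D'^2+O(t^k)D'+O(t^k).
\]
As $k-1$ is even, this affects only $\gamma$ in \eqref{eq-Lminus}.

\emph{Step 3. Conclusion.}
For $2i<m$, the coefficients of $t^{2i}$ in $v^2$, $v\,\vt v$ and $v\,\vt(\vt-2)v$ are constant multiples of $\beta^i$. The constants are positive for $i\ge0$, $i\ge1$ and $i\ge2$, respectively.

If $k=3$, then $\epsilon_1=0$ trivially and $\epsilon_2=0$ by Step 1. If $k\ge5$, then \eqref{eq-res} with $\nu=k-4$ reads
\[
\epsilon_1\,[t^{m-k+4}]\big(v\,\vt(\vt-2)v\big)=0,
\]
so $\epsilon_1=0$. Now \eqref{eq-res} applies with $\nu=k-3$ and gives $(\epsilon_2\cdot\xi)[t^{m-k+2}](v\,\vt v)=0$, so $\epsilon_2=0$. In both cases \eqref{eq-res} applies with $\nu=k-2$, and
\[
\gamma\,[t^{m-k+2}]\big(v\,\vt(\vt-2)v\big)+(\xi\cdot\epsilon_3\xi)\,[t^{m-k}]v^2=0.
\]
Dividing by $\beta^{(m-k)/2}$, we see that $\epsilon_3$ is a multiple of $A$.

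By Lemma \ref{lem-parity}, the relevant entries of $Z$ are arbitrary. Hence $G_{k-2}=t^{k-2}g(\zeta)$, where $\partial_Rg$ is everywhere parallel to $\partial_RG_0\neq0$. So $g$ is locally a function of $y,z,p$ and $G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
An even equation is unobstructed by Lemma \ref{lem-parity}, and so is a reflective one by Lemma \ref{lem-contact}.

Conversely, let the equation be unobstructed, so that $m$ is odd. Let $k$ be odd with $3\le k<m$, and suppose $U_j=0$ for all odd $j<k$ and all $\varphi$. By Lemma \ref{lem-parity} and Proposition \ref{prop-key}, we can write $U_k=\Phi(y,\varphi,D'\varphi,2U_2)$, after multiplying $\Phi$ by a constant. Put $K=-t^k\Phi(y,z,p,q)$ and
\begin{align*}
X_K={}&-K_p\cdot\partial_y-t^{-1}K_q\partial_t+(K-p\cdot K_p-qK_q)\partial_z\\
&+(K_y+K_zp)\cdot\partial_p+(t^{-1}K_t+qK_z)\partial_q.
\end{align*}
Since $\omega_0=dz-p\cdot dy-q\,d(t^2/2)$, this is the contact vector field with Hamiltonian $K$, and the Lie derivative of $\omega_0$ along it is $K_z\omega_0$. As $k\ge3$, the field is smooth and vanishes on $t=0$, and $X_Kt=O(t^2)$. Its time-one map is therefore admissible, and it satisfies
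\begin{gather*}
\tilde y=y-K_p+O(t^{k+1}),\qquad\tilde t=t-t^{-1}K_q+O(t^k),\\
\tilde z=z+K-p\cdot K_p-qK_q+O(t^{k+1}).
\end{gather*}
For $P=P_{m-1}[\varphi]$, Taylor's formula and $P_t=tq$ give
\[
P(\tilde x)=P(x)-p\cdot K_p-qK_q+O(t^{k+1}).
\]
Since $\tilde P(\tilde x)=\tilde z$, we obtain $\tilde P=P-U_kt^k+O(t^{k+1})$. So the transformed equation is unobstructed and has $\tilde U_j=0$ for all odd $j\le k$.

We carry this out for $k=3,5,\dots,m-2$. The final equation has $T_j=0$ for all odd $j<m$, and also $T_m=\mathcal O=0$. It is even by Lemma \ref{lem-parity}.
\end{proof}

For a linear equation, $H$ and $\Phi$ are affine in $(z,p,q)$. Then $Y$ and $X_K$ project to the space of $(x,z)$, move $x$ independently of $z$, and are affine in $z$. This justifies the remark on linear equations in Section \ref{sec-results}.

\section{Regularity up to the Boundary}\label{sec-reg}

Fix a small convex neighborhood $\mathcal V$ of $\jj$. If $u$ and $P$ are compatible with jets in $\mathcal V$, the mean value formula for $F$ and $H$ gives $\F[u]-\F[P]=L(u-P)$, where
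\begin{equation}\label{eq-L}
L=a_{ij}\partial_{ij}+t^{-1}(b_i\partial_i+c).
\end{equation}
The coefficients are smooth functions of $J[u]$ and $J[P]$. The matrix $(a_{ij})$ is uniformly elliptic, and $1-b_n/a_{nn}$ is as close to $m(\jj)$ as we like if $\mathcal V$ is small. We write $B_\rho^+$ for half balls.

\begin{lemma}\label{lem-point}
Let $u$ be a solution with $J[u](x_0)=\jj$, and let $s>2$ be a noninteger. Suppose that, for each boundary point $x_1$ near $x_0$, there is a smooth compatible $P$ in $B_\rho^+(x_1)$, with jets in $\mathcal V$, such that
\[
\F[P]=O(t^{[s]-1}),\qquad|u-P|\le C|x-x_1|^s.
\]
If $\rho$, $C$ and the bounds on each derivative of $P$ are independent of $x_1$, then $u\in C^s$ near $x_0$.
\end{lemma}

\begin{proof}
Let $x_1=(y_1,0)$ and $\bar x=(y_1,d)$, and put $W(X)=d^{-2}(u-P)(\bar x+dX)$ for $|X|<1/2$. Since $u-P$ vanishes to second order at $x_1$ and $D^2u$ is uniformly continuous, $W\to0$ in $C^2$ as $d\to0$, uniformly in $x_1$. The jet of $u$ at $\bar x+dX$ is a smooth function of $(X,W,DW,D^2W)$, with bounds independent of $d$ and $x_1$. So $W$ solves a smooth uniformly elliptic equation. The interior $W^{2,p}$ estimates for difference quotients, followed by the Schauder estimates \cite{GT}, bound every derivative of $W$ in $B_{1/4}$.

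The rescaled coefficients of $L$ are now bounded in every $C^N(B_{1/4})$. The rescaled function $\F[P]$ is $O(d^{s-2})$ in these norms, and $|W|\le Cd^{s-2}$. The Schauder estimates for $L(u-P)=-\F[P]$ give
\[
|D^{[s]+1}u(\bar x)|\le Cd^{\,s-[s]-1}.
\]
Integrating along vertical and horizontal segments, we get $u\in C^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loss}{\rm(a)}]
Choose $\mathcal V$ so that $1-b_n/a_{nn}$ exceeds $s$ by a fixed amount. Let $\varphi_1$ be the Taylor polynomial of $\varphi$ of degree $[s]$ at $x_1$, and let $P=P_{[s]}[\varphi_1]$. Then $J[P](x_1)=J[u](x_1)$. In a small half ball of fixed radius about $x_1$, we have $|tL(u-P)|\le Ct^{[s]}$, and $|u-P|\le C|x-x_1|^s$ on its boundary. Lemma \ref{lem-barrier} extends the last bound to the interior, and Lemma \ref{lem-point} applies.
\end{proof}

\begin{proposition}\label{prop-reg}
Let the equation be unobstructed at $\jj$, and let $u$ be a solution with $J[u](x_0)=\jj$. If $\varphi\in C^s$ for a noninteger $s>m$, then $u\in C^s$ near $x_0$.
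\end{proposition}

\begin{proof}
Since $m\ge3$, we already have $u\in C^{5/2}$. It suffices to show that $u\in C^\sigma$ near $x_0$ implies $u\in C^{\sigma'}$ near $x_0$, for nonintegers $\sigma,\sigma'$ with
\[
5/2\le\sigma<\sigma'\le\min\{s,\sigma+1/2\}.
\]
Take a boundary point near $x_0$ as the origin. All constants below are independent of this point. Let $\varphi_1$ be the Taylor polynomial of $\varphi$ of degree $[s]$. Let $\psi$ be that of $\partial_t^mu(\cdot,0)/m!$ of degree $[\sigma]-m$, with $\psi=0$ if $\sigma<m$. Put $P=P_{[s]}[\varphi_1,\psi]$.

The operator $L$ for $u$ and $P$ has $C^{1/2}$ coefficients, and $|tL(u-P)|\le C|x|^{[s]}$. By Lemma \ref{lem-Taylor}, the Taylor polynomial of $u-P$ of degree $[\sigma]$ vanishes. Hence $|D^j(u-P)|\le C|x|^{\sigma-j}$ for $j\le2$. Put
\[
L_0=a_{ij}(0)\partial_{ij}+t^{-1}b_i(0)\partial_i,\qquad W=u-P-(\varphi-\varphi_1).
\]
Then $W=0$ on $t=0$, and
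\[
|tL_0W|\le C\big(|x|^{\sigma-1/2}+|x|^{[s]}+|x|^{s-1}\big)\le C|x|^{\sigma'-1}.
\]
Lemma \ref{lem-Camp} gives a polynomial $Q$ of degree at most $k=[\sigma']$, with bounded coefficients, such that $Q(y,0)=0$, $L_0Q=0$ and $|W-Q|\le C|x|^{\sigma'}$. Since $|W|\le C|x|^\sigma$, either $Q=0$ or $Q$ is homogeneous of degree $k>\sigma$.

Let $\psi'(y)$ be the coefficient of $t^m$ in $Q$. Put $P'=P_{[s]}[\varphi_1,\psi+\psi']$, and let $L'$ be the operator \eqref{eq-L} for $P'$ and $P$. It has smooth coefficients and the same frozen operator $L_0$. Therefore $tL'(P'-P-Q)=O(|x|^k)$. The coefficients of $t^0$ and $t^m$ in $P'-P-Q$ vanish, so $|P'-P-Q|\le C|x|^{k+1}$ by Lemma \ref{lem-Taylor}. Thus $|u-P'|\le C|x|^{\sigma'}$, and Lemma \ref{lem-point} gives $u\in C^{\sigma'}$.
\end{proof}

\section{Loss of Derivatives}\label{sec-loss}

We first construct local solutions with a prescribed boundary value.

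\begin{lemma}\label{lem-exist}
Let $\jj$ be a boundary jet over the origin, and let $\varphi$ be a smooth function with the corresponding $2$-jet. There are solutions $u^0,u^1$ near the origin, with boundary value $\varphi$ and with jet $\jj$ at the origin, such that
\[
C^{-1}t^{m(\jj)}\le(u^1-u^0)(0,t)\le Ct^{m(\jj)}\quad\text{for small }t>0.
\]
\end{lemma}

\begin{proof}
Let $P=P_2[\varphi]$. Then $\F[P+W]=\mathcal N(y,t,\mathbf W)$, where $\mathbf W=(t^{-2}W,t^{-1}DW,D^2W)$, the function $\mathcal N$ is smooth near zero, and $\mathcal N(y,0,0)=0$. Replace $y$ in $\mathcal N$ by $\chi(y)$, where $\chi$ maps the torus $\mathbb T^{n-1}$ smoothly into a small ball and is the identity near $0$. We solve $\mathcal N=0$ in $S=\mathbb T^{n-1}\times(0,\delta)$.

Write $\mathcal N=\mathcal N(y,t,0)+LW+\mathcal Q(y,t,\mathbf W)$, with $\mathcal Q$ quadratically small. The operator $L$ has the form \eqref{eq-L}, with a smooth exponent $m(y)$ on $t=0$. Fix $\mu\in(2,3)$ with $\mu<\min m(y)$. For small $\delta$ we have $Lt^\mu\le-c_0t^{\mu-2}$ in $S$, with $c_0>0$. Define
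\[
\|f\|=\sup_{\bar x\in S}\,(\delta/\bar t\,)^{\mu-2}\,\|f(\bar x+\bar tX)\|_{C^{1/2}},
\]
where the inner norm is taken over $|X|<1/2$ with $\bar x+\bar tX\in S$.

Given $f$ and a constant $\lambda$, solve $LW=f$ in $\mathbb T^{n-1}\times(\epsilon,\delta)$ with $W=0$ on $t=\epsilon$ and $W=\lambda\delta^2$ on $t=\delta$, and let $\epsilon\to0$. The barrier $\delta^{2-\mu}t^\mu$ and the rescaled Schauder estimates give a solution in $S$ with
\[
\|\mathbf W\|\le C(\|f\|+|\lambda|),
\]
where $C$ is independent of $\delta$. It is unique by the maximum principle. Moreover, $\|\mathcal N(\cdot,0)\|\le C\delta$, and for small $\mathbf W_1,\mathbf W_2$,
\[
\|\mathcal Q(\mathbf W_1)-\mathcal Q(\mathbf W_2)\|\le C(\|\mathbf W_1\|+\|\mathbf W_2\|)\|\mathbf W_1-\mathbf W_2\|.
\]
For small $\delta$, the contraction principle gives solutions $W^0$ and $W^1$ of $\mathcal N=0$, with $\lambda=0$ and $\lambda=\delta$ respectively, and with $\|\mathbf W^i\|\le C\delta$. Since $|\mathbf W^i|\le Ct^{\mu-2}$, the functions $u^i=P+W^i$ are solutions near the origin with the required boundary value and jet.

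The difference $h=W^1-W^0$ satisfies $\hat Lh=0$, with $\hat L$ of the form \eqref{eq-L}. It vanishes on $t=0$ and is positive on $t=\delta$, so it is positive in $S$. The coefficients of $\hat L$ differ from the boundary values of those of $L$ by at most $Ct^{\mu-2}$. Hence, for $0<\epsilon<\mu-2$ and $m=m(y)$,
\[
\hat L\big(t^m(1\pm t^\epsilon)\big)=\pm a_{nn}\,\epsilon(m+\epsilon)\,t^{m+\epsilon-2}(1+o(1))\quad\text{as }t\to0.
\]
Comparison with these two functions in a thinner slab gives the asserted bounds.
\end{proof}

\begin{lemma}\label{lem-obst}
Let $m$ be a constant integer near $\jj$. Let $u$ be a solution with $J[u](0)=\jj$ and smooth boundary value $\varphi$. If $u\in C^m$ near $0$, then $\mathcal O[\varphi](0)=0$.
\end{lemma}

\begin{proof}
The function $W=u-P_{m-1}[\varphi]$ vanishes on $t=0$ and satisfies
\[
tLW=-\mathcal O[\varphi](0)\,t^{m-1}+O(|x|^m).
\]
By Lemma \ref{lem-Taylor}, its Taylor polynomial $Q$ of degree $m$ is homogeneous of degree $m$ or zero, and so $tL_0Q=-\mathcal O[\varphi](0)t^{m-1}$. By \eqref{eq-indicial}, $Q$ is a multiple of $t^m$. Hence $L_0Q=0$.
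\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loss}{\rm(b)}]
Suppose first that $m$ takes noninteger values at jets $\jj'$ arbitrarily close to $\jj$. Apply Lemma \ref{lem-exist} at $\jj'$ with a quadratic $\varphi$. A $C^s$ function of $t$ is either $O(t^s)$ or comparable in absolute value to an integer power of $t$. So $u^1-u^0$ is not $C^s$ for any $s>m(\jj')$, and the same holds for one of $u^0$, $u^1$.

Otherwise $m$ is a constant integer near $\jj$. By Theorem \ref{thm-class}, there are polynomials $\varphi$ with $\mathcal O[\varphi]\ne0$ at jets arbitrarily close to $\jj$. Lemma \ref{lem-exist} provides a solution, and it is not $C^m$ by Lemma \ref{lem-obst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Being reflective is an open condition on the jet. So (iv) implies (i) by Theorem \ref{thm-class}, Theorem \ref{thm-loss}(a) and Proposition \ref{prop-reg}. Applying (i) at all nearby boundary points gives (ii), and (ii) implies (iii). Finally, (iii) implies (iv) by Theorem \ref{thm-loss}(b) and the continuity of $m$.
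\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-small}]
Here $\mathcal G[u]-\mathcal G[P]=tL(u-P)$, where $L$ has the form \eqref{eq-L} and has continuous coefficients for $C^1$-solutions. The recursion gives $\mathcal G[P_N]=O(t^N)$ for $1\le N<m$. Lemma \ref{lem-barrier} holds for all $s>1$. In Lemma \ref{lem-point} we rescale by $d^{-1}$ instead of $d^{-2}$, and $W\to0$ in $C^2$ because $tD^2u\to0$. With this change, the proof of Theorem \ref{thm-loss}(a) gives the first assertion.

In Lemma \ref{lem-exist} we take $P=P_1[\varphi]$, $\mathcal N=\mathcal G[P+W]$ and $\mathbf W=(t^{-1}W,DW,tD^2W)$, so that the linear part is $tLW$. We choose $1<\mu<\min\{2,m(y)\}$, and use the weight $(\delta/\bar t\,)^{\mu-1}$, the value $\lambda\delta$ on $t=\delta$, and $\epsilon<\mu-1$. The proof then gives the same conclusion for $C^1$-solutions. This settles the second assertion unless $m\equiv2$ near $\jj$.

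If $m\equiv2$, write $\mathcal G[P_1]=t\,\mathcal O[\varphi]+O(t^2)$. A $C^2$ solution forces $\mathcal O[\varphi]=0$, since $u_{tt}$ drops out of $\lim_{t\to0}\mathcal G[u]/t$. If $\mathcal O$ vanished for all $\varphi$, then Step 1 in the proof of Proposition \ref{prop-key}, applied to the linearization of $t\mathcal G$, would show that $m$ is odd. So there are polynomial boundary values, with jets arbitrarily close to $\jj$, whose $C^1$-solutions are not $C^2$.
\end{proof}

\section{Proofs of the Geometric Results}\label{sec-geomproof}

Smooth symmetric functions of the eigenvalues are smooth functions of the matrix \cite{Ball}. So (W) and (LN) are smooth equations. We relate them by the envelope of horospheres, following \cite{Ep,EGM}.

\begin{proof}[Proof of Theorem \ref{thm-geom}]
\emph{Step 1. The exponent.}
A hypersurface with Euclidean unit normal $N$ and Euclidean curvatures $\kappa_i^E$ has $\kappa_i=t\kappa_i^E+N_t$, where $N_t$ is the vertical component of $N$. For a graph with $N_z>0$, the $\kappa_i$ are therefore the eigenvalues of
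\[
\Lambda^{-1}(t\,\gamma D^2u\,\gamma-u_tI),\qquad\Lambda=\sqrt{1+|Du|^2},\quad\gamma=(I+Du\otimes Du)^{-1/2}.
\]
In (LN), with $u_t>0$ and $S=\partial(y,t)/\partial(y,z)$, we have
\[
|Dv|^2=(1+|D'u|^2)/u_t^2,\qquad D^2v=-u_t^{-1}S^TD^2u\,S.
\]
In both problems the matrix is scalar on $t=0$, so the linearization of $\mathcal W$ there is a positive multiple of that of the trace. Hence both equations are elliptic. Differentiating the trace gives $\mathcal G_\tau=-n\mathcal G_{r_{nn}}$, that is, $m=n+1$.

\emph{Step 2. Reduction to {\rm(W)} with $\delta=0$.}
Either problem is unobstructed exactly when each smooth $\Gamma$ bounds a smooth approximate solution with $\mathcal W(\eta)=O(t^{n+1})$. Given $v$, put
\[
\xi=Dv,\qquad N=\frac{(2\xi,|\xi|^2-1)}{1+|\xi|^2},\qquad T=\frac{2v}{1+|\xi|^2},
\]
and $E=(X,v)-vN=(X-T\xi,T)$. The map
\[
\iota(a)=(a,0)+\frac{2\,\xi\cdot a}{1+|\xi|^2}(-\xi,1)
\]
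is an isometry of $\R^n$ onto $N^\perp$, and
\[
dN=\frac2{1+|\xi|^2}\,\iota(D^2v\,dX),\qquad dE=\iota\big((I-TD^2v)\,dX\big).
\]
Near $\Gamma$, the map $E$ thus parametrizes a hypersurface with boundary $\Gamma$ and normal $N$. An eigenvalue $h$ of $D^2v$ gives
\[
\kappa=1-\frac2{(1+|\xi|^2)(1-Th)}=\frac{\mu-1}{\mu+1},\qquad\mu=|\xi|^2-2vh.
\]
So the numbers $\eta_i$ are the same in both problems.

Conversely, on a smooth hypersurface transversal to $t=0$, the same formulas determine $\xi$, $v$ and $X$ from $E$ and $N$. The relation $N\cdot dE=0$ gives $dv=\xi\cdot dX$, and $dE=\iota(dX)$ on $\Gamma$. Hence $X$ is a coordinate and $\xi=Dv$. Therefore (W) and (LN) are unobstructed at the same jets of $\Gamma$. Replacing $v$ by $e^{-\delta}v$ subtracts $\delta$ from each $\eta_i$ and leaves $g$ unchanged. So we need only consider (W) with $\delta=0$.

\emph{Step 3. The first odd term.}
Now $H=0$. Put
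\[
B=t^{-1}\operatorname{artanh}\big(t\Lambda^{-1}(\gamma r\gamma-qI)\big),
\]
which is a smooth function of the jet, and let $\mathring B$ be its trace-free part. The equation is $F=\operatorname{tr}B-t^{-1}g(t\mathring B)=0$. The reflection $(t,w)\mapsto(-t,-w)$ conjugates $B$ by $\operatorname{diag}(1,\dots,1,-1)$. So the odd part of $F$ is
\[
-\frac1{2t}\big(g(t\mathring B)+g(-t\mathring B)\big).
\]
Let $S_\Gamma$ be the shape operator of $\Gamma$. At a boundary jet,
\[
B=\operatorname{diag}(\mathring S_\Gamma,0),\qquad G_0=\frac{\Lambda\operatorname{tr}S_\Gamma}{n-1},\qquad\partial_qF=-\frac{n-1}\Lambda.
\]

If $n$ is odd, then $m$ is even and the equation is nowhere reflective. Let $n$ be even. If the Taylor series of $g$ has no term of even degree at most $n$, the equation is even. Otherwise let $g_j$ be the first such term, of degree $j$. Then $G_i=0$ for odd $i<j-1$, and
\[
G_{j-1}=-\frac\Lambda{n-1}\,t^{j-1}g_j\big(\operatorname{diag}(\mathring S_\Gamma,0)\big).
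\]
The polynomial $g_j(\operatorname{diag}(\mathring S_\Gamma,0))$ vanishes identically if and only if $g_j$ is divisible by $\eta_1\cdots\eta_n$ on $\Pi$. For $n\ge3$ this follows from symmetry, since the $\eta_i$ are pairwise nonproportional on $\Pi$. For $n=2$ both properties always hold.

If $j=n$, Lemma \ref{lem-parity} shows that the equation is unobstructed at a given jet exactly when $G_{n-1}=0$ near it. This is \eqref{eq-geomcond}. Suppose that $j<n$ and that the equation is unobstructed at some jet. By Proposition \ref{prop-key}, $g_j(\operatorname{diag}(\mathring S_\Gamma,0))$ depends locally only on $y,z,p$ and $\operatorname{tr}S_\Gamma$. As a homogeneous polynomial in $\mathring S_\Gamma$, it must vanish. Then $g_j$ is divisible by a polynomial of degree $n>j$, a contradiction.

The theorem now follows from Theorem \ref{thm-class} and Lemma \ref{lem-obst}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-W} and \ref{cor-LN}]
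For $n\ge3$, condition \eqref{eq-geomcond} requires the quadratic part $g_2$ of $g$ to vanish. With $\sigma=\tanh\delta$,
\[
\tanh(\delta+\epsilon)=\sigma+(1-\sigma^2)(\epsilon-\sigma\epsilon^2)+O(\epsilon^3).
\]
So constant mean curvature gives $g_2=\sigma|\eta|^2$, and $g$ is odd if $\sigma=0$. If $f$ is concave, then $f(\kappa)=\sigma$ implies $\sum\kappa_i\ge n\sigma$, and hence $g_2\ge\sigma|\eta|^2$. This proves Corollary \ref{cor-W}.

For $\mu_i=e^{2\eta_i}$ we have
\[
\log\Big(\sigma_k(\mu)\Big/\binom nk\Big)=\frac{2k}n\sum\eta_i+\frac{2k(n-k)}{n(n-1)}|\mathring\eta|^2+O(|\eta|^3).
\]
Thus, for \eqref{eq-sigmak}, $g_2=0$ exactly when $k+l=n$. In that case $g$ is odd, because $\sigma_k(1/\mu)=\sigma_{n-k}(\mu)/\sigma_n(\mu)$. The viscosity solution is $C^2$ in a closed collar by \cite{LNX}, so Theorems \ref{thm-geom} and \ref{thm-main} give its smoothness when $n$ is even and $k+l=n$. In all other cases, take a smooth bounded domain whose boundary contains a piece of a hypersurface with nonzero obstruction, and apply Lemma \ref{lem-obst}.
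\end{proof}

\appendix
\section{Linear Estimates}

Let $L$ be of the form \eqref{eq-L}, uniformly elliptic with bounded coefficients. Put $m_L=1-b_n/a_{nn}$, so that
\[
Lt^\mu=a_{nn}\,\mu(\mu-m_L)t^{\mu-2}+ct^{\mu-1}.
\]
We assume $m_L>1$. Then $1+t^{1/2}$ is a positive strict supersolution for small $t$, so the maximum principle holds near the boundary.

\begin{lemma}\label{lem-barrier}
Suppose $s>1$ and $m_L\ge s+\epsilon$, with $\epsilon>0$. There are $\rho_0$ and $C$, depending only on $n,s,\epsilon$ and the bounds for $L$, with the following property. Let $\rho\le\rho_0$ and $W\in C(\bar B_\rho^+)\cap C^2(B_\rho^+)$. If $|tLW|\le K|x|^{s-1}$ in $B_\rho^+$ and $|W|\le K|x|^s$ on $\partial B_\rho^+$, then $|W|\le CK|x|^s$ in $B_\rho^+$.
\end{lemma}

\begin{proof}
Put $\psi=|x|^s+t^{1/2}|x|^{s-1/2}+Mt^s$. For small $|x|$,
\[
tL\psi\le\Big\{C-c_0\Big(\frac{|x|}t\Big)^{1/2}-c_0M\Big(\frac t{|x|}\Big)^{s-1}\Big\}|x|^{s-1},
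\]
with $C,c_0>0$ independent of $M$. For large $M$ the expression in braces is at most $-1$. Hence $|W|\le K\psi$.
\end{proof}

In the rest of the appendix, $L_0=a_{ij}\partial_{ij}+t^{-1}b_i\partial_i$ has constant coefficients and an integer exponent $m\ge3$. If $Q=\psi(y)t^j+O(t^{j+1})$ is a polynomial and $j\ge1$, then
\begin{equation}\label{eq-indicial}
tL_0Q=a_{nn}\,j(j-m)\psi\,t^{j-1}+O(t^j).
\end{equation}

\begin{lemma}\label{lem-Taylor}
Let $L$ have continuous coefficients, with $a_{ij}(0)$ and $b_i(0)$ equal to those of $L_0$. Let $W\in C^k$, with $k\ge2$, satisfy $tLW=o(|x|^{k-1})$. If the Taylor polynomial of $W$ of degree $k$ at $0$ has zero coefficients of $t^0$ and $t^m$, then it vanishes.
\end{lemma}

\begin{proof}
Otherwise, let $Q$ be its lowest homogeneous part, of degree $i\le k$. Then $tLW=tL_0Q+o(|x|^{i-1})$, so $L_0Q=0$. This contradicts \eqref{eq-indicial}.
\end{proof}

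\begin{lemma}\label{lem-model}
Let $h$ be a bounded solution of $L_0h=0$ in $B_1^+$ that vanishes continuously on $t=0$. Then $\|h\|_{C^N(B_{1/2}^+)}\le C_N\sup|h|$ for every $N$.
\end{lemma}

\begin{proof}
Write $f\in\mathcal A^\nu$ if $|D'^i\vt^jf|\le Ct^\nu\sup|h|$ in each smaller half ball, for all $i$ and $j$. Lemma \ref{lem-barrier}, applied at each boundary point, and the interior estimates give $|D^jh|\le Ct^{m-1/2-j}\sup|h|$. So $D'h$ satisfies the hypotheses in smaller half balls. By iteration, $h\in\mathcal A^{m-1/2}$.

Put $h_k=\partial_t^kh$, and differentiate $tL_0h=0$ a total of $k\geq1$ times in $t$. This expresses $(\vt+k+1-m)h_{k+1}$ as a linear combination of
\[
D'\vt h_k,\quad tD'^2h_k,\quad D'h_k,\quad D'^2h_{k-1}.
\]
For $k=m-1$ we get $\vt h_m\in\mathcal A^{1/2}$. Hence $h_{m+1}\in\mathcal A^{-1/2}$ and $h_m\in\mathcal A^0$. Now let $k\ge m$ and $h_{k-1},h_k\in\mathcal A^0$. Then $\partial_t(t^{k+1-m}h_{k+1})\in\mathcal A^{k-m}$, and $t^{k+1-m}h_{k+1}\to0$ as $t\to0$. Integration from $t=0$ gives $h_{k+1}\in\mathcal A^0$.
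\end{proof}

The last lemma is a Campanato iteration.

\begin{lemma}\label{lem-Camp}
Let $\sigma>2$ be a noninteger. Let $W\in C^2(\bar B_\rho^+)$ vanish on $t=0$ and satisfy $|W|\le K$ and $|tL_0W|\le K|x|^{\sigma-1}$. Then there is a polynomial $Q$ of degree at most $[\sigma]$, with coefficients bounded by $CK$, such that
\[
Q(y,0)=0,\qquad L_0Q=0,\qquad|W-Q|\le CK|x|^\sigma.
\]
Here $C$ depends only on $n,\sigma,\rho$ and the bounds for $L_0$.
\end{lemma}

\begin{proof}
Put $\rho_i=2^{-i}\rho$. Solve $L_0h=0$ in $B_{\rho_i}\cap\{t>\epsilon\}$ with boundary values $W$, and let $\epsilon\to0$. Since $L_0t=-a_{nn}(m-1)/t$, we obtain solutions $h_i$ in $B_{\rho_i}^+$ with $|W-h_i|\le CK\rho_i^{\sigma-1}t$. By Lemma \ref{lem-model} and scaling,
\[
|D^j(h_i-h_{i+1})|\le C_jK\rho_i^{\sigma-j}\quad\text{in }B_{\rho_{i+2}}^+.
\]
Thus, for $j<\sigma$, the values $D^jh_i(0)$ converge, with error at most $CK\rho_i^{\sigma-j}$. Also $|D^{[\sigma]+1}h_i|\le CK\rho_i^{\sigma-[\sigma]-1}$ in $B_{\rho_{i+1}}^+$. Let $Q$ be the limit of the Taylor polynomials of $h_i$ of degree $[\sigma]$. It vanishes on $t=0$, and $L_0Q=0$ because $L_0$ is homogeneous. Taylor's formula for $h_i$ on $\rho_{i+2}\le|x|<\rho_{i+1}$ gives the estimate.
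\end{proof}

\end{document}
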